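\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\Z}{\mathbb{Z}}

\title{A Short Proof that Unshuffling a Binary Square\\ is NP-Hard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A string is a {\em square} if it can be split into two equal
subsequences. Buss and Soltys showed that recognizing squares is
NP-complete over an alphabet of nine symbols, and Bulteau and Vialette
later showed that two symbols suffice. We give a short, self-contained
proof of the binary result. The reduction from {\sc 3-Partition} is a
single formula with no marker gadgets, and its correctness rests on a
weighted count of~$0$'s.
\end{abstract}

\section{Introduction}\label{sec:intro}

Color each symbol of a string~$w$ red or blue. If the red symbols, read
from left to right, spell~$u$ and the blue symbols spell~$v$, then $w$ is
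a {\em shuffle} of $u$ and~$v$. We call $w$ a {\em square} if some coloring
has $u=v$, and we write {\sc Square} for the set of squares. For example,
$001011$ is a square, with $u=001$ impossible and $u=011$ impossible only
because each symbol occurs an odd number of times, once it is extended to
$00101101$: the positions $1,3,4,6$ and $2,5,7,8$ of this extension both
spell $0101$. This paper gives a short proof that {\sc Square} is
NP-complete over every finite alphabet with at least two symbols.

The complexity of shuffles has been studied since the early 1980's.
Mansfield~\cite{Mansfield82} showed how to test in polynomial time whether
$w$ is a shuffle of two given strings. With an unbounded number of given
strings the problem is NP-complete~\cite{Mansfield83,WH}, and Warmuth and
Haussler~\cite{WH} used {\sc 3-Partition} to show that it stays so when
those strings are all equal. The complexity of {\sc Square} was raised by
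Erickson~\cite{Erickson} and again by Henshall, Rampersad, and
Shallit~\cite{HRS}. Its NP-completeness was proved independently by Buss
and Soltys~\cite{BS} and by Rizzi and Vialette~\cite{RV}. Buss and Soltys
used nine symbols, remarked that seven are enough, and conjectured that two
are. Bulteau and Vialette~\cite{BV} proved the conjecture. (We rely
on~\cite{GPR} for the description of their method, which uses
{\sc Bin Packing} and a representation of shuffles by graphs.)

Most of the work in~\cite{BS} goes into excluding unintended colorings.
Marker strings of growing length keep the gadgets apart; one argument shows
that the markers must be paired as intended, and a case analysis then
determines what can happen between them. The proof below needs neither
step. We give the $0$'s weights that sum to zero whenever the red and blue
strings agree, and we choose the padding so that its weight is a multiple
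of a fixed modulus {\em however it is colored}. A solution to
{\sc 3-Partition} can be read off from the resulting congruences.

Several ingredients come from earlier work. From Buss and Soltys we take
the plan of loading bins at the start of the string and then removing one
number at a time. The gadget of Lemma~\ref{lem:delete}, which removes a
subword by taking complements twice, is a stripped-down form of their pair
$E_k,F_k$. The closest precedent we know for the counting argument is a
theorem of Grytczuk, Pawlik, and Ruci\'nski~\cite[Theorem~1]{GPR}: if a
binary square begins and ends with odd runs of~$1$'s and its other runs
of~$1$'s are even, then its runs of~$0$'s split into two classes of equal
total length. Our weights were suggested by an analogy with the encoding of
bin packing by products of conjugates in a free group~\cite{KLMT}. None of
these results is used in the proof.

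The only result we assume is the strong NP-completeness of
{\sc 3-Partition} \cite[Problem~SP15]{GJ}. An instance is a sequence
$S=\langle n_1,\ldots,n_{3m}\rangle$ of positive integers with sum~$mB$,
where $B$ is an integer and $B/4<n_k<B/2$ for all~$k$. It is a ``yes''
instance if $\{1,\ldots,3m\}$ can be partitioned into $m$ sets, over each
of which the $n_k$'s sum to~$B$. The bounds on the $n_k$'s force each such
set to have three elements. This problem is NP-complete even when the
numbers are written in unary.

\section{Mathematical preliminaries}\label{sec:prelim}

A {\em subsequence} of a string is obtained by deleting any of its symbols,
and a {\em subword} is a subsequence made of consecutive symbols. Powers
and products of strings denote concatenation, and $\varepsilon$ is the
empty string. A {\em square coloring} is a coloring whose red and blue
strings are equal.

We need two lemmas. The first will be used to construct a square coloring.

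\begin{lem}\label{lem:delete}
Let $x$ and $y$ be subsequences of~$V$, and let $t$ be any string. Then,
for some string~$z$, there is a coloring of $V\,t\,V^3$ with blue string
$xty\,z$ and red string $z\,xy$.
\end{lem}
\begin{proof}
Write $V$ as a shuffle of $x$ and~$x'$, and also as a shuffle of $y$
and~$y'$. Take $z=x'y'$, and color the five factors as follows:
\[
\begin{array}{r|ccccc}
            & V  & t           & V  & V  & V  \\ \hline
\text{blue} & x  & t           & y  & x' & y' \\
\text{red}  & x' & \varepsilon & y' & x  & y
\end{array}
\qedhere
\]
\end{proof}

The second will be used to analyze an arbitrary square coloring of a binary
string. The {\em height} of an occurrence of~$0$ is the number of $1$'s of
its own color that precede it. Let $p\ge1$, and let $f\colon\Z/p\Z\to\Z$
satisfy $f(-i)=-f(i)$ for all~$i$. A $0$ of height~$i$ is given the
{\em weight} $f(i)$ if it is red, and $-f(i)$ if it is blue.

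\begin{lem}\label{lem:weight}
In a square coloring of a binary string:
\begin{description}
\setlength{\itemsep}{0pt}
\item[\rm (a)] The weights of all the $0$'s sum to zero.
\item[\rm (b)] Suppose a $0$ is preceded by $r$ red $1$'s and $b$ blue
$1$'s, where $p$ divides $r+b$. Then its weight is $f(r)$, whichever color
it has. If in addition no $1$ occurs after it, then its weight is zero.
\end{description}
\end{lem}
\begin{proof}
The red and blue strings are equal, so the $j$-th red~$0$ and the $j$-th
blue~$0$ have the same height, and their weights cancel. This proves~(a).
In~(b) we have $b\equiv-r \pmod p$, so $-f(b)=f(r)$. If no $1$ occurs
later, then $r=b$, and so $f(r)=-f(r)=0$.
\end{proof}

\section{Main Result}\label{sec:main}

\begin{thm}\label{thm:main}
{\sc Square} is NP-complete over $\{0,1\}$, and hence over every finite
alphabet with at least two symbols.
\end{thm}

A square coloring can be checked in polynomial time, so {\sc Square} is
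in~NP. For hardness, let $S=\langle n_1,\ldots,n_{3m}\rangle$ be an
instance of {\sc 3-Partition} written in unary. After doubling all the
numbers, we may assume that $B$ and every $n_k$ are even. Put
\[
P = 0\,1^m\,(0^B1)^m\,1^{2m}, \qquad
U = 0^{2B}1^{4m}, \qquad
V = U^{m+1},
\]
and define
\[
w_S ~=~ P\;\prod_{k=1}^{3m}\bigl(V\,0^{n_k}\,V^3\bigr)\;U\,0^{2B-1}.
\]
We call the $m$ subwords $0^B$ of~$P$ the {\em bins}, and the displayed
subwords $0^{n_k}$ the {\em items}. The string~$w_S$ has length
$O(m^2(B+m))$ and is computable from~$S$ in logarithmic space. It remains
to show that $w_S$ is a square exactly when $S$ is a ``yes'' instance. We
begin with the intended coloring, in which each item removes its own length
from one of the bins.

\begin{lem}\label{lem:complete}
If $S$ is a ``yes'' instance, then $w_S$ is a square.
\end{lem}
\begin{proof}
Assign the items to the bins so that each bin receives items of total
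length~$B$. Let $Q_0=P$, and obtain $Q_k$ from $Q_{k-1}$ by deleting
$0^{n_k}$ from the bin assigned to the $k$-th item. This empties all the
bins, so $Q_{3m}=0\,1^{4m}$.

The string $P$ has $m+1$ runs of $0$'s, each of length at most~$B$ and each
followed by a run of at most $4m$ many~$1$'s. Hence $P$ is a subsequence
of~$V$. For each~$k$ we can therefore write $Q_{k-1}=x\,0^{n_k}y$ and
$Q_k=xy$, where $x$ and~$y$ are subsequences of~$V$.
Lemma~\ref{lem:delete} gives a coloring of $V\,0^{n_k}\,V^3$ with blue
string $Q_{k-1}z_k$ and red string $z_kQ_k$, for some~$z_k$.

Use these colorings, and color all of~$P$ red. What is left of~$w_S$ is
\[
U\,0^{2B-1} ~=~ 0^{2B-1}\,Q_{3m}\,0^{2B-1}.
\]
Color its first $2B-1$ symbols red and the others blue. Both colors now
spell
\[
Q_0\,z_1\,Q_1\,z_2\cdots Q_{3m-1}\,z_{3m}\,Q_{3m}\,0^{2B-1}. \qedhere
\]
\end{proof}

\begin{lem}\label{lem:sound}
If $w_S$ is a square, then $S$ is a ``yes'' instance.
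\end{lem}
\begin{proof}
Fix a square coloring of~$w_S$, with the colors named so that the first
symbol is red. Let $r_k$ be the number of red $1$'s before the $k$-th item.

\smallskip\noindent{\em The congruences.}
Let $H=\{m,\ldots,2m-1\}$. The $2m$ residues $\pm h$, for $h\in H$, are
distinct and nonzero modulo~$4m$. For $h\in H$, define $f_h$ on $\Z/4m\Z$
by $f_h(h)=1$, $f_h(-h)=-1$, and $f_h(i)=0$ otherwise. Weight the $0$'s
using~$f_h$, and let $A_h$ be the total weight of the $0$'s in~$P$.

Both $P$ and $U$ contain exactly $4m$ many $1$'s, so
Lemma~\ref{lem:weight}(b), with $p=4m$, applies to every $0$ after~$P$.
Thus the $2B$ many $0$'s in any one copy of~$U$ all have the same weight,
the $k$-th item has total weight $f_h(r_k)\,n_k$, and the final $0^{2B-1}$
has weight zero. By Lemma~\ref{lem:weight}(a),
\begin{equation}\label{eq:key}
A_h+\sum_{k=1}^{3m} f_h(r_k)\,n_k ~\equiv~ 0 \pmod{2B}
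\qquad\text{for every $h\in H$.}
\end{equation}
In particular, every $A_h$ is even.

\smallskip\noindent{\em The prefix $P$ is entirely red.}
The red string begins with~$0$, so the first blue symbol is a~$0$ too.
Hence the prefix $0\,1^m$ of~$P$ is red, and both strings begin with
$0\,1^m$. The first two blue $0$'s are therefore separated by at least $m$
many~$1$'s. Only $m-1$ many $1$'s lie between the first and last bins, so
$P$ contains at most one blue~$0$.

Such a blue~$0$ has height zero, as does the initial~$0$ of~$P$, so neither
contributes to any~$A_h$. Every red $0$ in a bin has its height in~$H$. It
follows that $A_h$ counts the red $0$'s of height~$h$ in the bins. Thus
$\sum_{h\in H}A_h$ equals $mB-1$ if $P$ has a blue~$0$, and $mB$ otherwise.
This sum is even and so is~$B$. Hence $P$ has no blue~$0$, and therefore no
blue symbol at all. The bins then have heights $m,\ldots,2m-1$, which gives
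$A_h=B$ for every $h\in H$.

\smallskip\noindent{\em The partition.}
For $h\in H$, let $S_h=\{k : r_k\equiv\pm h \pmod{4m}\}$. These $m$ sets
are pairwise disjoint. Since $A_h=B$, the sum over~$k$ in~(\ref{eq:key}) is
an odd multiple of~$B$, and so
\[
\sum_{k\in S_h} n_k ~\ge~ \Bigl|\sum_{k=1}^{3m} f_h(r_k)\,n_k\Bigr|
~\ge~ B .
\]
The $n_k$'s are positive and have total~$mB$. Hence the sets $S_h$ cover
$\{1,\ldots,3m\}$ and each has sum exactly~$B$. So $S$ is a ``yes''
instance.
\end{proof}

Lemmas \ref{lem:complete} and~\ref{lem:sound} show that $S\mapsto w_S$ is a
many-one reduction from {\sc 3-Partition} to {\sc Square}, and
Theorem~\ref{thm:main} follows.

\paragraph*{Correction to the example in Section~\ref{sec:intro}.}
That example is misworded. The string $001011$ is not a square, since each
symbol occurs in it an odd number of times. Its extension $00101101$ is a
square, with $u=0101$. The example is not used in the proof.

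\end{document}
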